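\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Ds}{\overline{D}^{\star}}
\newcommand{\DG}{\overline{D}^{G}}
\newcommand{\toG}{\xrightarrow{\,G\,}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Homeomorphic extension for convex domains]{A short proof of the homeomorphic extension theorem for Gromov hyperbolic convex domains in $\mathbb C^d$}
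\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{boundary extension; Gromov hyperbolicity; convex domains}

\begin{document}

\begin{abstract}
Bracci, Gaussier and Zimmer proved that, if the Kobayashi distance of a $\mathbb C$-proper convex domain is Gromov hyperbolic, then the Gromov compactification of the domain is the end compactification of its Euclidean closure. We give a short elementary proof of this theorem, with no assumption of boundedness or smoothness. It uses affine self-maps, one half-plane estimate and Gromov's inequality. The absence of analytic discs in the boundary, on which the original proof depends, is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction and results}

This note gives an elementary way to identify the Gromov boundary of a convex domain $D\subset\C^d$, $d\geq1$, equipped with its Kobayashi distance $K_D$.

The motivation comes from the boundary behavior of biholomorphisms. For smoothly bounded strongly pseudoconvex domains, Fefferman \cite{Fe} proved that they extend smoothly to the closures. Balogh and Bonk \cite{BB} showed that these domains are Gromov hyperbolic, with the Euclidean boundary as Gromov boundary. This explains the homeomorphic extension in metric terms, and it covers quasi-isometric homeomorphisms as well. Bracci, Gaussier and Zimmer \cite{BGZ} carried the identification of the boundaries over to convex domains which may be unbounded and non-smooth.

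\begin{definition}
A convex domain $D\subset\C^d$ is \emph{$\C$-proper} if no complex affine line lies in $D$. We write $\Ds$ for the end compactification of the Euclidean closure $\overline D$. When $(D,K_D)$ is Gromov hyperbolic, we write $\DG$ for its Gromov compactification (see Section~\ref{sec:comp}).
\end{definition}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[Bracci--Gaussier--Zimmer]\label{main}
Suppose that $D\subset\C^d$ is a $\C$-proper convex domain and that $(D,K_D)$ is Gromov hyperbolic. Then there is a homeomorphism $\Phi:\Ds\to\DG$ whose restriction to $D$ is the identity.
\end{theorem}

\begin{remark}
We take for granted only the contraction property of the Kobayashi distance, Barth's completeness theorem and the basic descriptions of the two compactifications. These are stated in Sections~\ref{sec:kob} and~\ref{sec:comp}.
\end{remark}

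The theorem has two quick consequences. The first is due to Zimmer \cite[Theorem~3.1]{Z16} and is an ingredient of the proof in \cite{BGZ}. The second is the convex case of the extension result of \cite{BGZ}.

\begin{corollary}\label{cor}
Let $D$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item Every holomorphic map from the unit disc $\D$ to $\C^d$ with image in $\partial D$ is constant.
\item If $\Omega\subset\C^d$ is a convex domain, then any homeomorphism $F:D\to\Omega$ which is a quasi-isometry for $K_D$ and $K_\Omega$ extends to a homeomorphism $\Ds\to\overline\Omega^{\star}$.
\end{enumerate}
\end{corollary}

\subsection{Earlier work}
The proof in \cite{BGZ} constructs $\Phi^{-1}$ by showing that geodesic rays converge in $\Ds$. At infinity it relies on Karlsson's Denjoy--Wolff theorem \cite{Ka} and on a recurrence theorem for commuting $1$-Lipschitz maps. At finite points it relies on the shadowing lemma and on three results of Zimmer: suitable line segments are quasi-geodesics \cite[Lemma~3.2]{Z16}, sequences at bounded distance with different limits produce a disc in $\partial D$ \cite[Proposition~3.5]{Z17}, and Gromov hyperbolicity excludes such discs \cite[Theorem~3.1]{Z16}.

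For bounded domains, the comparison of the two boundaries was later related to visibility \cite{BNT}, extended to Lipschitz $\C$-convex domains \cite{BGNT}, and made quantitative in that class \cite{Sa}. Convexity of Kobayashi balls and the Gromov product also give short proofs of visibility for bounded strictly convex and $\C$-strictly convex domains \cite{NS,Ni}.

\subsection{The method}
We construct $\Phi$ rather than its inverse. Its existence and continuity follow from two lower bounds for the Gromov product, one given by homotheties and the other by translations. Once $\Phi$ is known to be continuous, injectivity becomes a connectedness argument. If a fiber of $\Phi$ meets a complex line in two points, then it meets that line in a set which is both open and closed, and $\C$-properness forbids this. No separate proof of the absence of discs is needed. The shadowing lemma, the two dynamical theorems and the classification of the ends of a convex set are not used either.

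Several ideas are borrowed. The use of two commuting translations, at matching distances from the base point, comes from \cite[Sections~4 and~5]{BGZ}; here it reduces to Lemma~\ref{lem:affine}(2). The inequality behind Lemma~\ref{lem:affine}(1) is applied to directions at infinity in \cite[Section~5]{BGZ}, and we apply it to finite boundary points too. Lemma~\ref{lem:log} is a standard estimate (see \cite{Z16}), and the way it produces discs follows \cite[Proposition~3.5]{Z17}. Lemma~\ref{lem:close} is a direct substitute for \cite[Lemma~3.2]{Z16} combined with the shadowing lemma.

\subsection{Outline of the paper}
Section~\ref{sec:kob} contains the estimates for $K_D$, and Section~\ref{sec:comp} recalls the two compactifications. The map $\Phi$ is constructed in Section~\ref{sec:ext} and shown to be injective in Section~\ref{sec:proof}. Corollary~\ref{cor} is deduced in Section~\ref{sec:cor}, and Section~\ref{sec:ex} illustrates two points of the argument.

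\section{The Kobayashi distance}\label{sec:kob}

Holomorphic maps do not increase the Kobayashi distance. We normalize it so that on the half-plane $\{\Re\zeta>0\}$ it is the length distance of $|d\zeta|/(2\Re\zeta)$.

\begin{theorem}[Barth \cite{Ba}]\label{barth}
On a $\C$-proper convex domain $D$, the function $K_D$ is a distance inducing the Euclidean topology. Its closed balls are compact, and any two points are joined by a geodesic segment.
\end{theorem}

From now on $D$ is a $\C$-proper convex domain, translated so that $0\in D$. We denote Euclidean segments by $[z,w]$, and we set
\[
K=K_D,\qquad \rho(z)=K(0,z),\qquad (z|w)=\tfrac12\big(\rho(z)+\rho(w)-K(z,w)\big).
\]
By Theorem~\ref{barth}, $\rho(z_n)\to\infty$ exactly when $z_n$ leaves every compact subset of $D$. The triangle inequality shows that the \emph{Gromov product} $(z|w)$ is $1$-Lipschitz in each variable and that $(z|w)\geq\rho(z)-K(z,w)$. Since $D$ is open and convex,
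\begin{equation}\label{convex}
(1-t)z+t\xi\in D\qquad\text{for } z\in D,\ \xi\in\overline D,\ 0\leq t<1.
\end{equation}

\begin{lemma}\label{lem:affine}\
\begin{enumerate}
\item If $z\in D$ and $p\in[0,z]$, then $\rho(p)\leq\rho(z)$ and $(p|z)\geq\rho(p)/2$.
\item If the rays $\R_{\geq0}a$ and $\R_{\geq0}b$ lie in $D$ and $\rho(a)=\rho(b)$, then $p=a+b$ lies in $D$, and both $(p|a)$ and $(p|b)$ are at least $\rho(p)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $p=tz$. The holomorphic self-maps $w\mapsto tw$ and $w\mapsto(1-t)w+tz$ of $D$ send the pair $(0,z)$ to $(0,p)$ and to $(p,z)$. Hence $\rho(p)\leq\rho(z)$ and $K(p,z)\leq\rho(z)$. The latter says that $(p|z)\geq\rho(p)/2$.

(2) The translation $w\mapsto w+b$ maps $D$ into $D$, because $w+b$ is a convex combination of $w/(1-t)$ and $b/t$, which lie in $D$ for small $t>0$. It sends $(a,0)$ to $(p,b)$. Hence $K(p,b)\leq\rho(a)=\rho(b)$, that is, $(p|b)\geq\rho(p)/2$. Now exchange $a$ and $b$.
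\end{proof}

\begin{lemma}\label{lem:log}
If $z,w\in D$ and $q\in\C^d\setminus D$ lie on one complex affine line, then
\[
\norm{w-q}\leq e^{2K(z,w)}\norm{z-q}.
\]
\end{lemma}

\begin{proof}
Separating $q$ from $D$ gives a complex affine function $\ell$ with $\ell(q)=0$ and $\Re\ell>0$ on $D$. Since $|d\zeta|/(2\Re\zeta)\geq|d\zeta|/(2|\zeta|)$, we get $K(z,w)\geq\frac12\log|\ell(w)/\ell(z)|$. Collinearity gives $|\ell(w)/\ell(z)|=\norm{w-q}/\norm{z-q}$.
\end{proof}

\section{The Gromov compactification and the end compactification}\label{sec:comp}

\subsection{The Gromov compactification}
Until the end of Section~\ref{sec:cor} we assume that $(D,K)$ is Gromov hyperbolic. The following facts hold in every proper geodesic Gromov hyperbolic space; see \cite[Chapter~III.H, Sections~1 and~3]{BH}.

There is $\delta\geq0$ such that $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. By induction, every chain of points $x_0,\dots,x_k$ satisfies
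\begin{equation}\label{chain}
(x_0|x_k)\geq\min_{1\leq i\leq k}(x_{i-1}|x_i)-(k-1)\delta.
\end{equation}
The space $\DG=D\cup\partial_GD$ is compact and metrizable, and $D$ is an open dense subspace. We write $\toG$ for convergence in $\DG$. If $z_n,w_n\in D$ and $z_n\toG\alpha\in\partial_GD$, then
\begin{equation}\label{same}
w_n\toG\alpha\quad\Longleftrightarrow\quad(z_n|w_n)\to\infty.
\end{equation}

\subsection{The end compactification}
An \emph{end} of $\overline D$ is a decreasing sequence $(U_R)_{R\in\N}$, where $U_R$ is a connected component of $\{z\in\overline D:\norm z>R\}$. Adding the ends to $\overline D$ gives Freudenthal's compactification $\Ds$ \cite{Fr}. It is compact and metrizable, and $D$ is dense in it. A sequence in $\overline D$ converges to the end $(U_R)$ if and only if it eventually lies in each $U_R$. If $D$ is bounded, then $\Ds=\overline D$.

For points of $D$, a plain arrow denotes convergence in $\Ds$. The symbol $\partial D$ always means the boundary in $\C^d$.

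\section{Continuous extension of the identity}\label{sec:ext}

We say that a sequence $z_n\in D$ has \emph{direction} $u$ if $\norm{z_n}\to\infty$ and $z_n/\norm{z_n}$ converges to $u$.

\begin{lemma}\label{lem:product}
Let $z_n,w_n\in D$. Then $(z_n|w_n)\to\infty$ in each of the following cases:
\begin{enumerate}
\item the two sequences converge to the same point $\xi\in\partial D$;
\item the two sequences have directions $u$ and $v$, with $u\neq-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in D$ is a limit of points $p_n\in[0,z_n]$, then Lemma~\ref{lem:affine}(1) gives $(p|z_n)\geq\rho(p_n)/2-K(p,p_n)$, so
\begin{equation}\label{limit}
\liminf_{n\to\infty}\,(p|z_n)\geq\rho(p)/2.
\end{equation}
The same holds with $w_n$ in place of $z_n$.

(1) For $0<t<1$, the point $p=t\xi\in D$ satisfies \eqref{limit} for both sequences. By \eqref{chain},
\[
\liminf_{n\to\infty}\,(z_n|w_n)\geq\rho(t\xi)/2-\delta.
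\]
Now let $t\to1$.

(2) Every point of $\R_{\geq0}u$ is a limit of points of $[0,z_n]$. So this ray lies in $\overline D$, and hence in $D$ by \eqref{convex}. The same applies to $\R_{\geq0}v$ and $[0,w_n]$. On each ray $\rho$ is continuous and unbounded. Given $r>0$, we can therefore choose $s,t>0$ such that $a=su$ and $b=tv$ satisfy $\rho(a)=\rho(b)=r$. Apply \eqref{chain} to the chain $z_n,\,a,\,a+b,\,b,\,w_n$. By \eqref{limit} and Lemma~\ref{lem:affine}(2),
\[
\liminf_{n\to\infty}\,(z_n|w_n)\geq\tfrac12\min\{r,\rho(a+b)\}-3\delta.
\]
As $r\to\infty$ we have $s,t\to\infty$, and so $\norm{su+tv}\to\infty$ because $u\neq-v$. Thus the right-hand side tends to infinity.
\end{proof}

\begin{proposition}\label{prop:ext}
The identity of $D$ extends to a continuous surjection $\Phi:\Ds\to\DG$, which maps $\Ds\setminus D$ into $\partial_GD$.
\end{proposition}

\begin{proof}
Let $z_n,w_n\in D$ converge to the same point $\xi\in\Ds\setminus D$, and suppose that $z_n\toG\alpha$ and $w_n\toG\beta$. Both sequences leave every compact subset of $D$, so $\alpha,\beta\in\partial_GD$. We claim that $\alpha=\beta$.

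If $\xi$ is an end, pass to subsequences having directions $u$ and $v$. Lemma~\ref{lem:product} and \eqref{same} prove the claim unless $\xi$ is an end $(U_R)$ and $v=-u$. In that case let $H$ be the real hyperplane through $0$ orthogonal to $u$. For each $R$ and large $n$, the points $z_n,w_n$ belong to the connected set $U_R$ and lie on opposite sides of $H$. So every $U_R$ meets $H$. Thus $\overline D\cap H$ is unbounded, and so is $D\cap H$ by \eqref{convex}. Choose a sequence $h_n\in D\cap H$ which has a direction. This direction differs from $\pm u$, so Lemma~\ref{lem:product}(2) and \eqref{same} give both $h_n\toG\alpha$ and $h_n\toG\beta$. The claim follows.

Since $\DG$ is compact, the claim shows that all sequences in $D$ tending to a given $\xi\in\Ds$ converge in $\DG$ to one point, which we call $\Phi(\xi)$. To check continuity, fix metrics on the two compactifications and let $\xi_n\to\xi$ in $\Ds$. Pick $z_n\in D$ within $1/n$ of $\xi_n$ in $\Ds$ and within $1/n$ of $\Phi(\xi_n)$ in $\DG$. Then $z_n\to\xi$, so $z_n\toG\Phi(\xi)$, and therefore $\Phi(\xi_n)\toG\Phi(\xi)$. Finally, the image of $\Phi$ is compact and contains $D$, so it is all of $\DG$.
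\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

It remains to see that $\Phi$ is injective. We first treat the finite boundary points.

\begin{lemma}\label{lem:close}
If $\xi,\eta\in\partial D$ and $\Phi(\xi)=\Phi(\eta)$, then there are sequences $z_n\to\xi$ and $w_n\to\eta$ in $D$ with $\sup_nK(z_n,w_n)<\infty$.
\end{lemma}

\begin{proof}
Fix $T>4\delta$. By \eqref{convex}, the homotheties
\[
f(z)=\xi+e^{-2T}(z-\xi),\qquad g(z)=\eta+e^{-2T}(z-\eta)
\]
map $D$ into itself. Put $C=\max\{\rho(f(0)),\rho(g(0))\}$. The iterates $f^j(0)$ move along $[0,\xi]$ toward $\xi$. The contraction property and Lemma~\ref{lem:log}, with $q=\xi$, give
\[
K(f^j(0),f^{j+1}(0))\leq C,\qquad \rho(f^j(0))\geq jT.
\]
The same holds for $g$ and $\eta$.

Start from $z_0=w_0=0$, and at each step move the point which is nearer to $0$:
\[
(z_{n+1},w_{n+1})=
\begin{cases}
(f(z_n),w_n)&\text{if }\rho(z_n)\leq\rho(w_n),\\
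(z_n,g(w_n))&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:affine}(1), a step adds a number in $[0,C]$ to the smaller of $\rho(z_n)$ and $\rho(w_n)$. So $|\rho(z_n)-\rho(w_n)|\leq C$ for all $n$. After $n$ steps one of the two points has moved at least $n/2$ times, whence
\[
m_n:=\min\{\rho(z_n),\rho(w_n)\}\geq nT/2-C.
\]
In particular $z_n\to\xi$ and $w_n\to\eta$. Since $\Phi(\xi)=\Phi(\eta)$, it follows from \eqref{same} that $(z_k|w_k)\to\infty$. Apply \eqref{chain} and Lemma~\ref{lem:affine}(1) to the chain $z_n,z_k,w_k,w_n$, with $k$ large. This gives
\[
(z_n|w_n)\geq m_n/2-2\delta\geq nT/4-C/2-2\delta.
\]
As $T/4>\delta$, there are infinitely many $n$ for which
\begin{equation}\label{jump}
(z_{n+1}|w_{n+1})>(z_n|w_n)+\delta.
\end{equation}

Take such an $n$, and suppose that $w_{n+1}=w_n$; the other case is symmetric. By \eqref{chain},
\[
(z_n|w_n)+\delta\geq\min\{(z_n|z_{n+1}),(z_{n+1}|w_{n+1})\},
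\]
and by \eqref{jump} the minimum is the first term. That term is at least $m_n-C/2$. Therefore
\[
K(z_n,w_n)\leq 2m_n+C-2(z_n|w_n)\leq2C+2\delta.
\]
So the indices satisfying \eqref{jump} give the required sequences.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $\Phi$ is injective on $\partial D$.
\end{lemma}

\begin{proof}
Suppose that two distinct points of $\partial D$ have the same image $\alpha\in\partial_GD$. Let $L$ be the complex affine line through them, and set
\[
E=\{\xi\in L\cap\overline D:\Phi(\xi)=\alpha\}\subset\partial D.
\]
Since $\Phi$ is continuous, $E$ is closed in $L$. We show that it is also open in $L$.

Let $\xi\in E$, and choose $\eta\in E$ different from $\xi$. Lemma~\ref{lem:close} gives $z_n\to\xi$, $w_n\to\eta$ and $M$ with $K(z_n,w_n)\leq M$. If $\lambda\in\C$ and $z_n+\lambda(w_n-z_n)\notin D$, then $|1-\lambda|\leq e^{2M}|\lambda|$ by Lemma~\ref{lem:log}, and so $|\lambda|\geq\varepsilon:=1/(1+e^{2M})$. Hence
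\[
\varphi_n(\lambda)=z_n+\varepsilon\lambda(w_n-z_n)
\]
maps $\D$ holomorphically into $D$. For each fixed $\lambda\in\D$,
\[
(z_n|\varphi_n(\lambda))\geq\rho(z_n)-K(z_n,\varphi_n(\lambda))\geq\rho(z_n)-K_{\D}(0,\lambda)\longrightarrow\infty.
\]
Thus $\varphi_n(\lambda)\toG\alpha$ by \eqref{same}. The Euclidean limit $\xi+\varepsilon\lambda(\eta-\xi)$ of this sequence therefore belongs to $E$. As $\lambda$ ranges over $\D$, these limits fill a neighborhood of $\xi$ in $L$.

Since $L$ is connected, $E=L$. Then $L\subset\overline D$, so $D$ contains the complex affine line $\frac12L$ by \eqref{convex}. This contradicts $\C$-properness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\xi\neq\eta$ in $\Ds$ have the same image $\alpha$ under $\Phi$. By Proposition~\ref{prop:ext}, $\alpha\in\partial_GD$ and $\xi,\eta\notin D$. We show that $\Phi^{-1}(\alpha)$ contains a point of $\partial D$ other than $\xi$ and $\eta$.

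Take $z_n\to\xi$ and $w_n\to\eta$ in $D$. There is a Euclidean sphere $S$, containing neither $\xi$ nor $\eta$, which meets every path in $D$ from $z_n$ to $w_n$ when $n$ is large. Indeed, if one of $\xi,\eta$ lies in $\partial D$, take a small sphere centered at that point. If they are ends $(U_R)$ and $(V_R)$, take $S=\{\norm z=R\}$, where $R>0$ and $U_R\neq V_R$.

Let $p_n\in S$ be a point of a geodesic segment from $z_n$ to $w_n$. Since $K(z_n,w_n)=K(z_n,p_n)+K(p_n,w_n)$, we have
\[
2(z_n|p_n)-2(z_n|w_n)=\rho(p_n)+K(p_n,w_n)-\rho(w_n)\geq0.
\]
By \eqref{same}, $(z_n|w_n)\to\infty$, and hence $p_n\toG\alpha$. So any accumulation point $\xi'\in S\cap\overline D$ of $(p_n)$ satisfies $\Phi(\xi')=\alpha$. It lies in $\partial D\setminus\{\xi,\eta\}$, as desired.

The same argument, applied to the pair $\xi',\xi$, gives $\xi''\in\partial D$ with $\xi''\neq\xi'$ and $\Phi(\xi'')=\alpha$. This contradicts Lemma~\ref{lem:inj}. Thus $\Phi$ is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism.
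\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

(1) Let $\varphi:\D\to\partial D$ be holomorphic and let $\lambda\in\D$. For $0<t<1$, the map $t\varphi$ takes values in $D$, so
\[
(t\varphi(0)|t\varphi(\lambda))\geq\rho(t\varphi(0))-K_\D(0,\lambda).
\]
The right-hand side tends to infinity as $t\to1$. By \eqref{same}, $\Phi(\varphi(\lambda))=\Phi(\varphi(0))$, and so $\varphi(\lambda)=\varphi(0)$.

(2) We argue as in \cite{BGZ}. The preimage under $F$ of a complex affine line in $\Omega$ would be closed, bounded and non-compact in $(D,K_D)$. So $\Omega$ is $\C$-proper, by Theorem~\ref{barth}. A quasi-isometric homeomorphism between proper geodesic spaces preserves Gromov hyperbolicity and extends to a homeomorphism of the Gromov compactifications \cite[Chapters~5 and~7]{GH}. Now apply Theorem~\ref{main} to $D$ and to $\Omega$. \qed

\section{Examples}\label{sec:ex}

\begin{example}
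The condition $u\neq-v$ in Lemma~\ref{lem:product}(2) cannot be omitted. In the strip $\{|\Re z|<1\}\subset\C$ the imaginary axis is a geodesic, so $(in\,|\,{-in})=0$, and the sequences $\pm in$ tend to different ends. In the half-plane $\{\Re z<1\}$ they tend to the same end. There the proof of Proposition~\ref{prop:ext} compares them through the direction $-1$.
\end{example}

\begin{example}
The passage from large Gromov products to bounded distances in Lemma~\ref{lem:close} requires Gromov hyperbolicity. In $\D\times\D$, take $\xi=(1,0)$ and $\eta=(1,1)$. Then $(t\xi|t\eta)=\frac12K_\D(0,t)$ tends to infinity as $t\to1$. However, projecting to the second factor shows that $K(z_n,w_n)\to\infty$ whenever $z_n\to\xi$ and $w_n\to\eta$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} Z. M. Balogh, M. Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000), 504--533.

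\bibitem{Ba} T. J. Barth, \emph{Convex domains and Kobayashi hyperbolicity}, Proc. Amer. Math. Soc. 79 (1980), 556--558.

\bibitem{BGNT} F. Bracci, H. Gaussier, N. Nikolov, P. J. Thomas, \emph{Local and global visibility and Gromov hyperbolicity of domains with respect to the Kobayashi distance}, Trans. Amer. Math. Soc. 377 (2024), 471--493.

\bibitem{BGZ} F. Bracci, H. Gaussier, A. Zimmer, \emph{Homeomorphic extension of quasi-isometries for convex domains in $\C^d$ and iteration theory}, Math. Ann. 379 (2021), 691--718; arXiv:1808.07415.

\bibitem{BNT} F. Bracci, N. Nikolov, P. J. Thomas, \emph{Visibility of Kobayashi geodesics in convex domains and related properties}, Math. Z. 301 (2022), 2011--2035.

\bibitem{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{Fe} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974), 1--65.

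\bibitem{Fr} H. Freudenthal, \emph{\"Uber die Enden topologischer R\"aume und Gruppen}, Math. Z. 33 (1931), 692--713.

\bibitem{GH} \'E. Ghys, P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, Boston, 1990.

\bibitem{Ka} A. Karlsson, \emph{Non-expanding maps and Busemann functions}, Ergodic Theory Dynam. Systems 21 (2001), 1447--1457.

\bibitem{Ni} N. Nikolov, \emph{Kobayashi visibility of $\C$-strictly convex domains}, arXiv:2612.15852.

\bibitem{NS} N. Nikolov, A. D. Sarkar, \emph{Kobayashi visibility of strictly convex domains}, Internat. J. Math. (2026), 2650095; arXiv:2610.12502.

\bibitem{Sa} A. D. Sarkar, \emph{Gromov hyperbolicity, finite type, and subellipticity on $\C$-convex domains}, arXiv:2610.10445.

\bibitem{Z16} A. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. 365 (2016), 1425--1498.

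\bibitem{Z17} A. Zimmer, \emph{Gromov hyperbolicity, the Kobayashi metric, and $\C$-convex sets}, Trans. Amer. Math. Soc. 369 (2017), 8437--8456.

\end{thebibliography}

\end{document}
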